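# The least cardinality of an $\aleph_k$-free abelian group with no non-zero homomorphism to $\mathbb Z$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $k\ge 1$ we construct in ZFC an $\aleph_k$-free abelian group of cardinality $\max(\aleph_k,\beth_{k-1})$ with no non-zero homomorphism to $\mathbb Z$. Its endomorphism ring can be prescribed. Relative to large cardinals the bound is exact for all $k$ at once, in a model where the $\beth_k$ are as far apart as we wish.

## Annotated Content

§0 Introduction

§1 Constructing $\aleph_k$-free groups

> [We define $k$-parameters, whose trees may have uncountable height, and prove that their groups are $\aleph_k$-free.]

§2 Unsolvable systems

> [We find a $k$-parameter of cardinality at most $\aleph_k+\beth_{k-1}$ with an unsolvable system of equations. One exponentiation is saved in 2.7.]

§3 From parameters to abelian groups

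> [We obtain trivial duals and prescribed endomorphism rings.]

§4 The bound cannot be lowered

> [We force all smaller $\aleph_k$-free groups to be Whitehead and separable.]

## §0 Introduction

All groups are abelian. A group is *$\kappa$-free* if its subgroups of cardinality $<\kappa$ are free. A group $G$ is *Whitehead* if $\operatorname{Ext}(G,\mathbb Z)=0$. We ask how small a non-zero $\aleph_k$-free group with $\operatorname{Hom}(G,\mathbb Z)=0$ can be.

For $k=1$ the answer is $\aleph_1$; see [Sh80], [Ed]. For $k=2$ there is a non-Whitehead example of cardinality $2^{\aleph_1}$ in [Sh80]. On the other hand, under Martin's axiom every $\aleph_2$-free group of cardinality $<2^{\aleph_0}$ is separable [GS95, Theorem 5.1].

For general $k$, Shelah [Sh07] constructed examples of cardinality $\beth_k$ from a $k$-dimensional black box. A remark there suggests economizing by starting from a group of cardinality $\aleph_1$. This leads to $k-1$ exponentiations above $\aleph_1$, which under CH is again $\beth_k$. The later ZFC constructions in [GS09], [GHS] and [DHS] use the tower of [Sh07] or a larger one. Much more freeness is obtained in [Sh20], namely $\aleph_{\omega_1\cdot n}$-freeness for every $n$, and under cardinal arithmetic hypotheses in [AGS]. Those groups are built over singular strong limit cardinals.

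Put
$$\lambda_k=\aleph_k+\beth_{k-1}\qquad(1\le k<\omega).$$

**0.1 Theorem.** For every $k\ge1$ there is an $\aleph_k$-free group $G$ of cardinality $\lambda_k$ with $\operatorname{Hom}(G,\mathbb Z)=0$.

Note that $\lambda_k<\beth_k$ unless $\beth_k=\aleph_k$, in which case there is nothing to improve. For example, CH alone gives an $\aleph_2$-free example of cardinality $\aleph_2$, and its negation gives one of cardinality $2^{\aleph_0}$. The same cardinality suffices for the realization problem treated in [GHS].

**0.2 Theorem.** Let $k\ge1$ and $\lambda\ge\lambda_k$. Let $R$ be a ring with $1\ne0$ whose additive group is free, with $|R|\le\lambda$. Then there is an $\aleph_k$-free group $M$ of cardinality $\lambda$ with $\operatorname{End}(M)\cong R$ and $\operatorname{Hom}(M,\mathbb Z)=0$.

The term $\aleph_k$ in $\lambda_k$ is plainly needed. So is the whole tower $\beth_{k-1}$.

**0.3 Theorem.** Assume GCH. Let $\delta_2<\delta_3<\cdots$ be supercompact cardinals with supremum $\delta$. Let $\kappa_1<\kappa_2<\cdots$ be above $\delta$, each either inaccessible or the successor of a regular cardinal $>\delta^+$. Then in some forcing extension:

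(a) $\delta=\aleph_\omega$, the regular cardinals in $[\delta^{++},\sup_n\kappa_n)$ remain regular, and $\beth_n=\kappa_n$ for $1\le n<\omega$;

(b) for every $k\ge1$, every $\aleph_k$-free group of cardinality $<\lambda_k$ is Whitehead and separable.

In this model $\lambda_k$ is exactly the least cardinality in 0.1, and the least cardinality of a non-cyclic indecomposable $\aleph_k$-free group. We do not claim that it is the least one in every model, and we do not treat $\aleph_\omega$-freeness.

The form of the relations in §1 and the black box step 2.3 come from [Sh07]. Comparing two branches at their first difference, as in 2.6, is familiar from [Sh80] and [DS]. The main new step is 2.7. There we do not predict a homomorphism, but only a proper subgroup containing its contribution, and then we count modulo that subgroup. In §3 we adapt the classical device of marking submodules by primes. Reflection was combined with Martin's axiom for this problem in [Sh20, §3]. In §4 we add iterations in the style of [Sh78].

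We use the following standard facts freely; see [EM].

**0.4 Fact.** Let $\theta,\kappa$ be uncountable.

1) Submodules of free modules over subrings of $\mathbb Q$ are free. Hence a continuous increasing union of groups, starting at $0$ and with $\theta$-free successive quotients, is $\theta$-free.

2) Let $\mathrm{Wh}(\theta,\kappa)$ say that all $\theta$-free groups of cardinality $<\kappa$ are Whitehead. It holds iff in all these groups every pure cyclic subgroup is a summand, iff all these groups are separable.

[For (2), note that $\theta$-freeness passes to extensions by $\mathbb Z$ and to quotients by pure subgroups of finite rank.]

## §1 Constructing $\aleph_k$-free groups

**1.1 Definition.** Let $k<\omega$. A *$k$-parameter* $\mathbf x$ consists of non-empty sets $X_0,\dots,X_k$, numbers $\pi(j)<j$ for $1\le j\le k$, and functions $\eta_{j,x}$ for $1\le j\le k$ and $x\in X_j$. With $m=\max_j\pi(j)$, and $m=0$ if $k=0$, we demand:

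(a) $X_i=\omega_i$ for $i\le m$, and $\pi(i)=i-1$ for $1\le i\le m$;

(b) for each $j$, the $\eta_{j,x}$ $(x\in X_j)$ are distinct functions with domain $\omega_{\pi(j)}$.

We call $j$ a *direction* and $\pi(j)$ its *parent*. If $X_j$ is given as a set of functions, we take $\eta_{j,x}=x$. Let $\Lambda=\Lambda_{\mathbf x}=\prod_{j\le k}X_j$.

**1.2 Definition.** Fix a prime $p$. For $e=\langle e_0,\dots,e_k\rangle\in\Lambda$ take a variable $y_e$. For $1\le j\le k$ let $t_j(e)$ be the variable indexed by the triple
$$\bigl(j,\ \langle e_i:i\ne j\rangle,\ \eta_{j,e_j}\restriction e_{\pi(j)}\bigr).$$
Let $F=F_{\mathbf x}$ be the free group on all these variables. Let $e^+$ be $e$ with $e_0$ increased by one, and put
$$\rho_e=y_e-p\,y_{e^+}+\sum_{j=1}^k t_j(e),\qquad G_{\mathbf x}=F/\langle\rho_e:e\in\Lambda\rangle .$$

**1.3 Explanation.** For $k=0$ we get $\mathbb Z[1/p]$. If all parents are $0$, we get essentially the groups of [Sh07].

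Let $j>m$. A *$j$-slice* is a set $\{e\in\Lambda:e_j=x\}$. Different $j$-slices share no variables except those of the form $t_j(e)$. If we erase these, each $j$-slice becomes a copy of the $(k-1)$-parameter obtained by omitting direction $j$.

**1.4 Definition.** A set $S\subseteq\Lambda$ is *free* if it has a well-ordering in which each $e\in S$ has a *pivot*. This means one of $y_e,t_1(e),\dots,t_k(e)$ which occurs in no $\rho_{e'}$ with $e'\in S$ earlier than $e$.

**1.5 The Freeness Claim.** If $\mathbf x$ is a $k$-parameter, then every $S\subseteq\Lambda_{\mathbf x}$ with $|S|<\aleph_k$ is free.

*Proof.* By induction on $k$. If $k=0$, order the finite set $S$ decreasingly and use the pivots $y_e$.

Let $k\ge1$. By 1.3 and the induction hypothesis:

$(*)$ if $j>m$, then any subset of a $j$-slice of cardinality $<\aleph_{k-1}$ is free, with pivots which occur in no other $j$-slice.

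*Case 1: $k=m+1$.* Then $\pi(k)=k-1$. List $\{e_k:e\in S\}$ without repetitions as $\langle x_\alpha:\alpha<\alpha^*\rangle$, where $\alpha^*\le\omega_{k-1}$. By regularity there are $\xi_\alpha<\omega_{k-1}$ such that
$$\eta_{k,x_\alpha}\restriction\xi_\alpha\ne\eta_{k,x_\beta}\restriction\xi_\alpha\qquad(\beta<\alpha).$$
Order the $k$-slices by $\alpha$. In the $\alpha$-th one, first list the $e\in S$ with $e_{k-1}<\xi_\alpha$. There are fewer than $\aleph_{k-1}$ of them, so $(*)$ applies. Then list the remaining $e$ in any order, with pivots $t_k(e)$. If $t_k(e)$ occurs in $\rho_{e'}$, then $e'$ agrees with $e$ outside coordinate $k$. The choice of $\xi_\alpha$ shows that $e'$ is not earlier than $e$.

*Case 2: $k\ge m+2$.* Well-order the pairs $(j,e_j)$, for $j>m$ and $e\in S$, in type at most $\omega_{k-1}$. Let $S_{j,x}$ consist of those $e\in S$ whose last such pair is $(j,x)$. Since $|X_i|\le\aleph_{k-2}$ for $i\le m$, we have $|S_{j,x}|\le\aleph_{k-2}$. The set $S_{j,x}$ lies in the slice $e_j=x$, and no earlier piece meets that slice. Apply $(*)$ to each piece and concatenate. $\square_{1.5}$

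**1.6 Conclusion.** If $k\ge1$, then the $\rho_e$ are linearly independent and $G_{\mathbf x}$ is $\aleph_k$-free. Also, $\mathbb Z[1/p]\otimes G_{\mathbf x}$ is a free $\mathbb Z[1/p]$-module.

*Proof.* If $S$ is free, then by triangularity the $\rho_e$ $(e\in S)$ together with the non-pivot variables form a basis of $F$. This gives independence, and shows that $F/\langle\rho_e:e\in S\rangle$ is free.

A subgroup of $G_{\mathbf x}$ of cardinality $<\aleph_k$ is the image of some $F'\le F$ of cardinality $<\aleph_k$. Choose $S$ with $|S|<\aleph_k$ such that $\langle\rho_e:e\in S\rangle$ contains the kernel of $F'\to G_{\mathbf x}$. Then our subgroup embeds in $F/\langle\rho_e:e\in S\rangle$, so it is free.

Finally, once $p$ is inverted, the relations merely eliminate the variables $y_{e^+}$. $\square_{1.6}$

## §2 Unsolvable systems

Let $A=\mathbb Z_{(p)}$, and let $J_p$ be the ring of $p$-adic integers.

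**2.1 Definition.** We call $a\in A^\Lambda$ *solvable* if some homomorphism $h:F_{\mathbf x}\to A$ satisfies $h(\rho_e)=a(e)$ for all $e\in\Lambda$. Let $E(\mathbf x)$ be the quotient of $A^\Lambda$ by the subgroup of solvable elements.

**2.2 Observation.** For the $0$-parameter, $E(\mathbf x)\cong J_p/A$, which has cardinality $2^{\aleph_0}$. For any $\mathbf x$, each class in $E(\mathbf x)$ has an integer-valued member.

*Proof.* Send $a\in A^\omega$ to $\sum_l p^la(l)\in J_p$. If $h$ solves $a$, the sum is $h(y_0)\in A$. Conversely, if the sum is in $A$, then the tails $\sum_{l\ge i}p^{l-i}a(l)$ lie in $J_p\cap\mathbb Q=A$ and give a solution. The map is onto $J_p$ already on $\mathbb Z^\omega$. For general $\mathbf x$, apply this to each line in direction $0$, giving the $t$-variables the value $0$. $\square_{2.2}$

**2.3 Claim (the black box step).** If $\mathbf x$ is a $k$-parameter with $E(\mathbf x)\ne0$, then there is a $(k+1)$-parameter $\mathbf y$ with $E(\mathbf y)\ne0$ and $|\Lambda_{\mathbf y}|=2^{|\Lambda_{\mathbf x}|}$.

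*Proof.* Let $C=A^{\Lambda_{\mathbf x}}$ and let $b\in C$ be unsolvable. Add a direction with parent $0$ and set $X_{k+1}={}^\omega C$. Put
$$a(e,x)=b(e)+x(e_0)(e).$$
Suppose $h$ solves $a$. The variable $t_{k+1}(e,x)$ depends only on $e$ and $x\restriction e_0$. So we can choose $x(l)\in C$ by recursion on $l$ such that $x(l)(e)=h(t_{k+1}(e,x))$ whenever $e_0=l$. On the slice of this $x$, the map $h$ solves $b$, a contradiction. $\square_{2.3}$

Each use of 2.3 costs an exponentiation. We avoid it for as long as GCH holds, and for two more steps.

**2.4 Definition.** Let $n$ be least with $2^{\aleph_n}>\aleph_{n+1}$. Let $n=\omega$ if there is no such natural number.

1) For $1\le j<\omega$ fix distinct $\eta_{j,x}\in{}^{\omega_{j-1}}2$ $(x<\omega_j)$. Let $\mathbf t_k$ be the $k$-parameter with these functions, with $X_j=\omega_j$ and $\pi(j)=j-1$. Write $\Lambda_k=\Lambda_{\mathbf t_k}$ and $E_k=E(\mathbf t_k)$. Thus $|\Lambda_k|=\aleph_k$.

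2) For finite $k\le n$, let $U_k$ be the set of functions from $\{(d,\nu):d\in\Lambda_k,\ \nu\in{}^{d_k}2\}$ to $A$. Since $2^{<\aleph_k}=\aleph_k$, we have $|U_k|=2^{\aleph_k}$.

3) For $u\in U_k$ and $x\in{}^{\omega_k}2$, let $u[x]\in E_k$ be the class of the function $d\mapsto u(d,x\restriction d_k)$.

**2.5 Observation.** Let $k\le n$ be finite and let $X,X'\subseteq{}^{\omega_k}2$ be non-empty.

1) Add to $\mathbf t_k$ one direction with parent $k$ and set $X$. The resulting group $E$ is the quotient of $E_k^X$ by $\{\langle u[x]:x\in X\rangle:u\in U_k\}$.

2) Add two directions with parent $k$ and sets $X,X'$. The resulting group $E$ is the quotient of $E_k^{X\times X'}$ by the functions of the form
$$a(x,x')=u_{x'}[x]+v_x[x'],\qquad u_{x'},v_x\in U_k. \tag{$\boxtimes$}$$

[Why? The functions $u$, or $u_{x'}$ and $v_x$, record the values of the variables in the new directions. All other variables belong to disjoint copies of $\mathbf t_k$, one for each $x$ or $(x,x')$.]

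**2.6 Claim.** 1) $|E_k|=2^{\aleph_k}$ for finite $k\le n$.

2) If $n<\omega$, then $E_{n+1}\ne0$.

*Proof.* 1) For $k=0$ use 2.2. For $1\le k\le n$, by 2.5(1), $E_k$ is a quotient of a group of cardinality $2^{\aleph_k}$ by a subgroup of cardinality at most $2^{\aleph_{k-1}}=\aleph_k$.

2) Write $\eta_x=\eta_{n+1,x}$.

*Case 1: $n=0$.* Let $a(l,x)=\eta_x(l)$ and suppose $h$ solves $a$. As $A$ is countable, there are distinct $x,x'<\omega_1$ with $h(y_{(0,x)})=h(y_{(0,x')})$. Let $l$ be the first place where $\eta_x$ and $\eta_{x'}$ differ, and put $c_i=h(y_{(i,x)})-h(y_{(i,x')})$.

For $i\le l$ we have $t_1(i,x)=t_1(i,x')$. Subtracting equations gives $c_i=pc_{i+1}$ for $i<l$, and $c_l-pc_{l+1}=\pm1$. Since $c_0=0$, this makes $p$ invertible in $A$, a contradiction.

*Case 2: $n\ge1$.* Reduce right-hand sides to $E_{n-1}$ on each copy $e_n=i$, $e_{n+1}=x$ of $\mathbf t_{n-1}$. As in 2.5, a solvable one takes the form
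$$a(i,x)=u_x[\eta_{n,i}]+w(i,\eta_x\restriction i),$$
where $u_x\in U_{n-1}$ and $w$ has values in $E_{n-1}$.

Fix $b\ne0$ in $E_{n-1}$ and suppose $a(i,x)=\eta_x(i)\,b$ has this form. Since $|U_{n-1}|=\aleph_n$, there are distinct $x,x'<\omega_{n+1}$ with $u_x=u_{x'}$. At the first $i$ where $\eta_x$ and $\eta_{x'}$ differ, we get $\pm b=0$, a contradiction. $\square_{2.6}$

**2.7 Main Claim.** Suppose $n<\omega$ and let $\mu=2^{\aleph_n}$. There is an $(n+2)$-parameter $\mathbf x$ with $|\Lambda_{\mathbf x}|\le\mu$ and $E(\mathbf x)\ne0$.

*Proof.* Recall that $\mu>\aleph_{n+1}$ and $|E_n|=|U_n|=\mu$. Let $\sigma=\operatorname{cf}(\mu)$. Write $U_n$ as an increasing union of sets $U^\gamma$ $(\gamma<\sigma)$, each of cardinality $<\mu$.

*Case 1: $2^{\aleph_{n+1}}=\mu$.* Apply 2.3 to $\mathbf t_{n+1}$, using 2.6(2).

In the remaining cases we use 2.5(2) with $k=n$. We have to find $X$, $X'$ and a function $a:X\times X'\to E_n$ not of the form $\boxtimes$.

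*Case 2: $2^{\aleph_{n+1}}>\mu$ and $\mu$ is regular.* Take any $X$ of cardinality $\aleph_{n+1}$, and let $X'={}^{\omega_n}2=\{x'_\gamma:\gamma<\mu\}$, listed without repetitions. Put
$$K_\gamma=\langle v[x'_\gamma]:v\in U^\gamma\rangle\le E_n .$$
Since $|K_\gamma|<\mu$, this subgroup is proper. Therefore
$$|(E_n/K_\gamma)^X|\ge2^{\aleph_{n+1}}>|U_n| .$$
So we can choose $a(\,\cdot\,,x'_\gamma)\in E_n^X$ which, for every $u\in U_n$, differs modulo $K_\gamma$ from $\langle u[x]:x\in X\rangle$.

Suppose $a$ has the form $\boxtimes$. By regularity of $\mu$, some $U^\gamma$ contains all the $v_x$ $(x\in X)$. Then $a(x,x'_\gamma)\equiv u_{x'_\gamma}[x]$ modulo $K_\gamma$ for all $x\in X$, a contradiction.

*Case 3: $\mu$ is singular.* Then $\sigma^+<\mu$. Take $X=X'=\{x_\alpha:\alpha<\sigma^+\}$, without repetitions. The subgroups
$$K_\gamma=\langle u[x]:u\in U^\gamma,\ x\in X\rangle\qquad(\gamma<\sigma)$$
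increase and have cardinality $<\mu$. Choose $b_\gamma\in E_n\setminus K_\gamma$, and choose injections $c_\beta:\beta\to\sigma$ for $\beta<\sigma^+$. Let $a(x_\alpha,x_\beta)=b_{c_\beta(\alpha)}$ if $\alpha<\beta$, and $0$ otherwise.

Suppose $a$ has the form $\boxtimes$. For some $\gamma<\sigma$, the set
$$Y=\{\alpha:u_{x_\alpha},v_{x_\alpha}\in U^\gamma\}$$
has cardinality $\sigma^+$. Choose $\beta\in Y$ with $|Y\cap\beta|=\sigma$, and then $\alpha\in Y\cap\beta$ with $c_\beta(\alpha)\ge\gamma$. Now $b_{c_\beta(\alpha)}\in K_\gamma\subseteq K_{c_\beta(\alpha)}$, a contradiction. $\square_{2.7}$

**2.8 Conclusion.** For every $k\ge1$ there is a $k$-parameter $\mathbf x$ with $|\Lambda_{\mathbf x}|\le\lambda_k$ and $E(\mathbf x)\ne0$.

*Proof.* If $k\le n+1$, use $\mathbf t_k$ and 2.6. Otherwise, note that $\beth_n=\aleph_n$, so 2.7 gives an $(n+2)$-parameter of cardinality at most $\beth_{n+1}$. Apply 2.3 to it $k-n-2$ times. $\square_{2.8}$

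## §3 From parameters to abelian groups

**3.1 Claim.** For every $k\ge1$ and every prime $p$ there are a group $T_p$ of cardinality at most $\lambda_k$ and an element $z\in T_p$ of infinite order such that:

(a) $T_p/\mathbb Zz$ is $\aleph_k$-free, and $\mathbb Z[1/p]\otimes(T_p/\mathbb Zz)$ is free over $\mathbb Z[1/p]$;

(b) $\operatorname{Hom}(T_p,\mathbb Z_{(p)})=0$.

*Proof.* Take $\mathbf x$ from 2.8 and, by 2.2, an unsolvable $a\in\mathbb Z^\Lambda$. Let $B_0=\mathbb Zz$. Given $B_i$, take a copy $F^g$ of $F_{\mathbf x}$ for each $g\in B_i$, and put
$$B_{i+1}=\Bigl(B_i\oplus\bigoplus_{g\in B_i}F^g\Bigr)\Big/\bigl\langle\rho^g_e-a(e)g:\ g\in B_i,\ e\in\Lambda\bigr\rangle .$$
The $\rho_e$ are independent, so $B_i$ embeds in $B_{i+1}$. The quotient is a direct sum of copies of $G_{\mathbf x}$. Thus $T_p=\bigcup_iB_i$ satisfies (a), by 1.6.

Suppose $h:T_p\to\mathbb Z_{(p)}$ is non-zero. Dividing $h$ by a value of least $p$-adic valuation, we may assume $h(g)=1$ for some $g\in B_i$. Then $h$ solves $a$ on $F^g$, a contradiction. $\square_{3.1}$

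*Proof of 0.1.* Take a direct sum of $\lambda_k$ copies of $T_p$. $\square_{0.1}$

For 0.2 we quote the five-submodule theorem; see [Co], and [GM], where four submodules are shown to suffice.

**3.2 Fact.** Let $B$ be a ring with $1\neq0$, and let $\lambda\ge|B|$ be infinite. The free left $B$-module $P$ of rank $\lambda$ has $B$-direct summands $P^0,\dots,P^4$ with the following property. Every additive endomorphism of $P$ which maps each $P^r$ into itself is multiplication by an element of $B$.

*Proof of 0.2.* List the primes as $p_0,p_1,\dots$ and put $D_l=\mathbb Z[1/p_i:i<l]$. We construct left $R$-modules $M_0\subseteq M_1\subseteq\cdots$ and submodules $N_i\le M_i$. Let $M_0=N_0$ be free of rank $\lambda$.

Given $N_i$, form $M_{i+1}$ by a pushout: for each $g\in N_i$ attach a copy of $R\otimes T_{p_i}$, identifying $r\otimes z$ with $rg$. Let $L_i$ be the sum of the images of these copies. Then
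$$M_{i+1}=M_i+L_i,\qquad M_i\cap L_i=N_i,$$
and $M_{i+1}/M_i$ is a direct sum of copies of $R\otimes(T_{p_i}/\mathbb Zz)$.

By 3.1(a), $P_l=D_l\otimes M_l$ is a free $D_l\otimes R$-module of rank $\lambda$. For $l\ge1$ choose $P_l^0,\dots,P_l^4$ by 3.2, and set
$$N_i=M_l\cap P^r_l\qquad\text{for } i=5(l-1)+r+1,\ r<5 .$$
Since $l\le i$, this defines $N_i$ in time for every $i\ge1$.

Let $M=\bigcup_iM_i=\sum_iL_i$. Since $R$ is additively free, $M$ is $\aleph_k$-free, and $|M|=\lambda$. Each $L_i$ is a sum of images of $T_{p_i}$, so $\operatorname{Hom}(L_i,\mathbb Z_{(p_i)})=0$. In particular, $\operatorname{Hom}(M,\mathbb Z)=0$. Moreover:

$(*)$ $L_i$ is the intersection of the kernels of all homomorphisms $M\to\mathbb Z_{(p_i)}$.

[Why? Let $i\ge1$, with $l,r$ as above. The group $M/L_i$ has a filtration whose factors are $M_l/N_i$ and the $M_{j+1}/M_j$ for $j\ge l$, $j\ne i$. The first factor embeds in $P_l/P_l^r$, and hence in a free $D_l$-module. So all factors are torsion-free and become free on tensoring with $\mathbb Z_{(p_i)}$. Therefore $M/L_i$ embeds in a free $\mathbb Z_{(p_i)}$-module. For $i=0$ only the factors with $j\ge1$ occur.]

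By $(*)$, an additive endomorphism $\varphi$ of $M$ preserves each $L_i$. Hence it preserves $M_l=\sum_{i<l}L_i$ for $l\ge1$, and $N_i=M_i\cap L_i$ for $i\ge1$. So $\varphi$ induces an endomorphism of $P_l$ which preserves all the $P_l^r$. This endomorphism is multiplication by some $c_l\in D_l\otimes R$.

Evaluate at a basis element of $M_0$. Since $M/M_0$ is torsion-free, we get $c_l\in R$, and $c_l$ does not depend on $l$. Thus the natural embedding $R\to\operatorname{End}(M)$ is onto. $\square_{0.2}$

## §4 The bound cannot be lowered

A poset is *$\kappa$-closed* if its descending sequences of length $<\kappa$ have lower bounds. We identify a poset with its dense subsets. General references for this section are [Cu] and [EM].

**4.1 Context.** Assume the hypotheses of 0.3. Let $W$ be the extension by the full support iteration of the Lévy collapses $\operatorname{Coll}(\aleph_n,{<}\delta_n)$, $n\ge2$. In $W$ we have $\delta_n=\aleph_{n+1}$. The iteration has cardinality $\delta^+$, so each $\kappa=\kappa_n$ is regular in $W$ and satisfies

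$\circledast$ $\quad\kappa^{<\kappa}=\kappa$, and $\nu^{\aleph_i}<\kappa$ for all $\nu<\kappa$ and $i<\omega$.

Fix in $W$ the usual ccc poset $\mathbb R$ of cardinality $\kappa_1$ forcing $\mathrm{MA}+2^{\aleph_0}=\kappa_1$. We shall force with $\mathbb R$ last, and until then we work with $\mathbb R$-names.

In 4.2–4.4, $W'$ is any extension of $W$ by a $\kappa_1$-closed forcing, and $\theta=\aleph_n$ for some $n\ge2$. Note that $\mathbb R$ is still ccc in $W'$.

The first claim is a standard lifting argument; compare [KY].

**4.2 Claim.** In $W'$, for every $\lambda$ there is a $\theta$-closed poset $\mathbb C$ which adds an elementary embedding $j:W'\to M$, with $M$ transitive, such that $\operatorname{crit}(j)=\theta^+$, $j''\lambda\in M$ and $|\lambda|^M\le\theta$.

*Proof.* Write $W'=V_n[c][H]$. Here $V_n$ is the model before the $n$-th collapse, so $\delta_n$ is supercompact in it. The filter $c$ is generic for that collapse, and $H$ is generic for a $\delta_n$-closed poset $\mathbb P\in V_n[c]$.

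Choose $\rho=\rho^{<\theta}>\lambda+\delta_n+|\mathbb P|$, and assume that $\mathbb P\subseteq\rho$. Let $j:V_n\to M_0$ be a $\rho$-supercompactness embedding with critical point $\delta_n$. Force over $W'$ with $\operatorname{Coll}(\theta,[\delta_n,j(\delta_n)))$, obtaining $d$. The Lévy collapse absorbs the $\theta$-closed poset $\mathbb P$ [Cu, §14]. Hence $M_0[c][H][d]=M_0[c^*]$ for some $c^*\supseteq c$ generic for $\operatorname{Coll}(\theta,{<}j(\delta_n))$. Lift $j$ to $V_n[c]\to M_0[c^*]$.

In $M_0[c^*]$ we have $|H|\le\theta$. Each subset of $H$ of cardinality $<\theta$ lies in $V_n[c]$, so by closure and genericity it has a lower bound in $H$. Thus $H$ is generated by a descending $\theta$-sequence in $M_0[c^*]$. The pointwise image of this sequence is in $M_0[c^*]$, and has a lower bound $q$ in the $j(\delta_n)$-closed poset $j(\mathbb P)$.

Force with $j(\mathbb P)$ below $q$ and lift $j$ to $W'$. This last forcing is $\theta$-closed in $W'[d]$, because $M_0[c^*]$ is closed under ${<}\theta$-sequences there. Let $\mathbb C$ be the composition of the two forcings. $\square_{4.2}$

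Suppose $\dot G$ is an $\mathbb R$-name for a group with generators $\dot g_\alpha$ $(\alpha<\lambda)$. For $Y\subseteq\lambda$, let $G_Y$ denote the subgroup generated by the $g_\alpha$ with $\alpha\in Y$. Call $Y$ *good* if $\mathbb R$ forces that $G/G_Y$ is $\theta$-free.

An *operation* is a function $\Phi$ which assigns a member of $[\lambda]^{<\theta}$ to each sequence $\langle a_i:i\le\zeta\rangle$, $\zeta<\theta$, of members of $[\lambda]^{<\theta}$. A set $Y$ is *$\Phi$-closed* if this value is contained in $Y$ whenever all the $a_i$ are.

**4.3 Claim.** In $W'$, suppose $\mathbb R$ forces that $\dot G$ is $\theta^+$-free. Then there is an operation $\Phi$ such that the union of any non-empty chain of $\Phi$-closed sets is good.

*Proof.* Take $\mathbb C$ and $j$ from 4.2. In $M$, the ccc poset $j(\mathbb R)$ forces that $j(G)_{j''\lambda}$ is free, since it has cardinality at most $\theta$. Fix a name for a basis. By the ccc there is $f:\lambda\to[\lambda]^{\le\aleph_0}$ such that, for each $\alpha$, the basis elements occurring in the $j(\alpha)$-th generator are forced to lie in $j(G)_{j''f(\alpha)}$.

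Suppose $B\in[\lambda]^{<\theta}$ is closed under $f$. Then $B\in W'$ and $j(B)=j''B$. Moreover, $j(G)_{j(B)}$ is forced to be spanned by part of the basis. So for every $C\in[\lambda]^{<\theta}$, the poset $j(\mathbb R)$ forces that $j(G)_{j(B\cup C)}/j(G)_{j(B)}$ is free. By elementarity and the ccc, $B$ is good.

Thus in $W'$ there is a $\mathbb C$-name $\dot f$ for a function $\lambda\to[\lambda]^{\le\aleph_0}$ such that:

$(*)$ if $B\in[\lambda]^{<\theta}$ and some condition of $\mathbb C$ forces that $B$ is closed under $\dot f$, then $B$ is good.

Using the $\theta$-closure of $\mathbb C$, choose by recursion on $\zeta$, for each $\bar a=\langle a_i:i\le\zeta\rangle$, a condition $c(\bar a)$ and a set $\Phi(\bar a)\supseteq a_\zeta$ of cardinality $<\theta$. We require that $c(\bar a)$ be below $c(\bar a\restriction(i+1))$ for all $i<\zeta$, and that it force $\Phi(\bar a)$ to be closed under $\dot f$.

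Let $Y=\bigcup_{i<\zeta}Y_i$ be an increasing union of $\Phi$-closed sets. If $\operatorname{cf}(\zeta)\ge\theta$, then $Y$ is itself $\Phi$-closed. So we may assume $\zeta<\theta$.

Given $C\in[\lambda]^{<\theta}$, use the ccc to choose $a_i\in[Y_i]^{<\theta}$ such that $G_C\cap G_{Y_i}\subseteq G_{a_i}$ is forced. Put
$$B=\bigcup_{i<\zeta}\Phi(\langle a_l:l\le i\rangle)\subseteq Y .$$
The corresponding conditions have a lower bound in $\mathbb C$, so $B$ is good by $(*)$. It is forced that $G_C\cap G_Y=G_C\cap G_B$. Hence $(G_C+G_Y)/G_Y\cong(G_C+G_B)/G_B$ is forced to be free. As $C$ was arbitrary, $Y$ is good. $\square_{4.3}$

A $\kappa$-closed forcing adds no nice $\mathbb R$-names for bounded subsets of $\kappa$. So, for $\kappa\ge\kappa_1$, it preserves the statement that $\mathbb R$ forces $\mathrm{Wh}(\theta,\kappa)$.

**4.4 Claim.** In $W'$, let $\kappa'>\kappa\ge\kappa_1$ be regular cardinals satisfying $\circledast$. Suppose $\mathbb R$ forces $\mathrm{Wh}(\theta,\kappa)$. Then there is a $\kappa$-closed, $\kappa^+$-cc poset $\mathbb P$, with a dense subset of cardinality at most $\kappa'$, such that $\mathbb P\times\mathbb R$ forces $\mathrm{Wh}(\theta^+,\kappa')$.

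*Proof.*

*Stage A: one step.* Fix an ordinal $z<\omega$. A *task* is an $\mathbb R$-name $\dot G$ for a $\theta^+$-free group whose universe is a cardinal $\lambda\in[\kappa,\kappa')$, and in which $z$ generates a non-zero pure subgroup. We take $g_\alpha=\alpha$. Let $\mathcal I$ be the set of nice $\mathbb R$-names for integers, so $|\mathcal I|\le\kappa$.

Let $\mathbb Q(\dot G)$ consist of the functions $s:Y\to\mathcal I$ such that:

- $Y\in[\lambda]^{<\kappa}$ is good, $z\in Y$ and $s(z)=\check1$;
- $\mathbb R$ forces that $s$ extends to a homomorphism $G_Y\to\mathbb Z$.

Order it by reverse inclusion. Its largest element is $\{(z,\check1)\}$.

Every condition $s$ with domain $Y$ extends to every good $Y'\supseteq Y$ of cardinality $<\kappa$. Indeed, $G_{Y'}/G_Y$ is forced to be $\theta$-free of cardinality $<\kappa$, hence Whitehead.

Take $\Phi$ from 4.3. Call $Y$ *closed* if it is $\Phi$-closed, contains $z$, and is forced to be a subgroup. By $\circledast$ and the ccc, every set of cardinality $<\kappa$ lies in a closed set of cardinality $<\kappa$. We can also make that set closed under any one further operation.

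By 4.3, the union of a descending sequence of fewer than $\kappa$ conditions with closed domains is a condition. So the conditions with closed domains form a dense $\kappa$-closed subset of $\mathbb Q(\dot G)$. The generic function is an $\mathbb R$-name for a homomorphism $G\to\mathbb Z$ sending $z$ to $1$.

*Stage B: the iteration.* Let $\langle\mathbb P_\xi,\dot{\mathbb Q}_\xi:\xi<\kappa'\rangle$ be an iteration with supports of cardinality $<\kappa$, and let $\mathbb P=\mathbb P_{\kappa'}$. Here $\dot{\mathbb Q}_\xi$ is the poset of a task chosen by bookkeeping, whose universe is a prescribed cardinal. Inductively, $\mathbb P_\xi$ is $\kappa$-closed, so 4.3 and Stage A apply in its extension. Conditions $q$ are required to satisfy $q\restriction\zeta\Vdash q(\zeta)\in\dot{\mathbb Q}_\zeta$.

Call $q\in\mathbb P_\xi$ *flat* if each $q(\zeta)$, for $\zeta$ in its support, is the canonical name of a function in $W'$. We regard a flat condition as a partial function from $\xi\times\kappa'$ to $\mathcal I$.

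$(*)_1$ Suppose we are given, for each $\zeta<\xi$, a $\mathbb P_\zeta$-name $\dot\Psi_\zeta$ for an operation on the universe of the $\zeta$-th task. Then every $q_0\in\mathbb P_\xi$ has a flat extension $q$ with the following property. For $\zeta$ in its support, $q\restriction\zeta$ forces that $\operatorname{dom}q(\zeta)$ is the union of a chain of sets which are both closed and $\Psi_\zeta$-closed.

[Why? Choose $q_0\ge q_1\ge\cdots$ as follows. First extend $q_i$ so that, for every $\zeta$ in the support of $q_i$, the restriction to $\zeta$ decides $q_i(\zeta)$. This meets fewer than $\kappa$ dense open sets. Then enlarge all the domains to be closed and $\Psi_\zeta$-closed, obtaining $q_{i+1}$. Let $q(\zeta)$ be the union of the decided values. By Stage A and induction on $\zeta$, $q\restriction\zeta$ is a condition below every $q_i\restriction\zeta$.]

In particular the flat conditions are dense, and there are at most $\kappa'$ of them.

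*Stage C: the chain condition.* We prove by induction on $\xi\le\kappa'$ that $\mathbb P_\xi$ is $\kappa^+$-cc. Let $\mathcal A\subseteq\mathbb P_\xi$ be a maximal antichain. For large $\chi$, choose $N\prec H(\chi)$ of cardinality $\kappa$, closed under ${<}\kappa$-sequences, and containing $\mathcal A$, $\mathbb R$ and the iteration. Thus $\mathbb R\cup\mathcal I\subseteq N$.

$(*)_2$ Let $\zeta\in N\cap\xi$, and let $G$, with universe $\lambda$, be the group of the $\zeta$-th task. Then $\mathbb P_\zeta\times\mathbb R$ forces that $G_N:=N\cap\lambda$ is a subgroup and that $G/G_N$ is $\theta^+$-free.

[Why? By the $\kappa^+$-cc, the generic extension $N^*$ of $N$ is an elementary submodel with the same ordinals as $N$. So $G_N$ is a subgroup. Also, $N^*$ contains every $\theta$-sequence of ordinals from $N$, since a nice $\mathbb R$-name for such a sequence lies in $W'$, and hence in $N$.

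Let $C=\{c_i:i<\theta\}$ be a subgroup of $G$. The set of linear relations among the $c_i$, and the partial sequence $\langle c_i:c_i\in N\rangle$, both belong to $N^*$. By elementarity there is a sequence $\langle c'_i:i<\theta\rangle\in N^*$ in $G$ which satisfies these relations and extends that partial sequence. Then $c_i\mapsto c_i-c'_i$ is a homomorphism $C\to G$ with kernel exactly $C\cap G_N$. So $C/(C\cap G_N)$ is free.]

For $\zeta\in N\cap\xi$, let $\dot\Psi_\zeta$ name the operation given by 4.3 for $G/G_N$, with the cosets of the $\alpha<\lambda$ as generators. For other $\zeta$, choose it arbitrarily.

Given any condition, extend it to lie below a member of $\mathcal A$, and then to a flat $q$ as in $(*)_1$. We have $q\cap N\in N$. By elementarity there is a flat $q'\in N$ which includes $q\cap N$ and lies below a member of $\mathcal A\cap N$. Since $q'\subseteq N$ and $\mathcal I\subseteq N$, the union $q\cup q'$ is a function.

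We show by induction on $\zeta$ that $(q\cup q')\restriction\zeta$ is a condition. Only a coordinate $\zeta$ in both supports needs attention, and such a $\zeta$ is in $N$. Put $Y=\operatorname{dom}q(\zeta)$ and $Y'=\operatorname{dom}q'(\zeta)$, so that
$$Y\cap N\subseteq Y'\subseteq N .$$
Work in an extension by $\mathbb P_\zeta\times\mathbb R$ below $(q\cup q')\restriction\zeta$. Both $Y$ and $G_N$ are subgroups. Hence $G_Y\cap G_{Y'}=G_Y\cap G_N=Y\cap N$. The two homomorphisms agree on this set, so they combine to one on $G_Y+G_{Y'}$. By the modular law there is an exact sequence
$$0\to G_N/G_{Y'}\to G/(G_Y+G_{Y'})\to G/(G_Y+G_N)\to0 .$$
The left term is $\theta$-free because $Y'$ is good. The right term is $\theta$-free by the choice of $\Psi_\zeta$. Therefore $Y\cup Y'$ is good, as required.

So $\mathcal A\cap N$ is predense, and $|\mathcal A|\le\kappa$.

*Stage D: the conclusion.* By the chain condition, every nice task in the extension by $\mathbb P$ appears at a stage below $\kappa'$. It is already a task there, since no $\theta$-sequences are added. As $(\kappa')^{<\kappa'}=\kappa'$, the usual bookkeeping treats all tasks.

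After adding a free summand if necessary, every $\theta^+$-free group of cardinality $<\kappa'$ in the final extension, together with a given non-zero pure cyclic subgroup, is described by a task. That cyclic subgroup is therefore a summand. Now apply 0.4(2). $\square_{4.4}$

*Proof of 0.3.* Let $W_1=W$. By [GS95, Theorem 5.1] and 0.4(2), $\mathbb R$ forces $\mathrm{Wh}(\aleph_2,\kappa_1)$ over $W_1$.

Suppose that $\mathbb R$ forces $\mathrm{Wh}(\aleph_{n+1},\kappa_n)$ over $W_n$, and that all $\kappa_l$ with $l\ge n$ satisfy $\circledast$ there. Apply 4.4 with $\theta=\aleph_{n+1}$, $\kappa=\kappa_n$ and $\kappa'=\kappa_{n+1}$. Call the resulting poset $\mathbb P^n$ and its extension $W_{n+1}$. This forcing preserves cofinalities. Counting nice names, and using closure, we see that $\circledast$ still holds for $\kappa_l$ when $l\ge n+1$.

Iterate the $\mathbb P^n$ with full support, and then force with $\mathbb R$. The tail of the iteration after $W_n$ is $\kappa_n$-closed. So the cofinalities of $W$ below $\sup_n\kappa_n$ are preserved, and $\mathrm{Wh}(\aleph_{n+1},\kappa_n)$ holds in the final model for every $n\ge1$.

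In that model $2^{\aleph_0}=\kappa_1$, and counting names in $W_{n+1}$ gives $2^{\kappa_n}\le\kappa_{n+1}$. Hence $\beth_n\le\kappa_n$. Conversely, 0.1 gives a non-separable $\aleph_{n+1}$-free group of cardinality $\aleph_{n+1}+\beth_n$. This cardinal must be at least $\kappa_n$, so $\beth_n=\kappa_n=\lambda_{n+1}$.

This proves (a), and (b) for $k\ge2$. For $k=1$, clause (b) holds because countable $\aleph_1$-free groups are free. $\square_{0.3}$
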